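\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath}

\newcommand{\WL}{\ensuremath{\mathrm{WL}_\infty}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent Proof:}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal $L_\infty$-locality of space-filling curves\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best $L_\infty$-locality of a three-dimensional generalized Hilbert curve is known to be 9.45. We determine the optimum in every higher dimension $d$: it is exactly $\frac43(2^d-1)$, and a self-similar curve attains it. We then show that the factor $\frac43$ disappears if the curve need not fill the cube subcube by subcube. There are curves, parametrized by volume, with locality $2^d+O(1.89^d)$, so the lower bound $2^d-1$ of Gotsman and Lindenbaum is asymptotically tight. Among all curves that fill the cube, the optimum is $2^d+d^{\log_2 d+O(\log\log d)}$.
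\end{abstract}

\section{Introduction}

A space-filling curve passes through every point of a square, a cube or a hypercube while its parameter runs through an interval. The first examples are due to Peano~\cite{Peano} and Hilbert~\cite{Hilbert}. Such curves are used to put multidimensional data in a linear order, and for this purpose short sections of the curve should stay within small regions. The \emph{$L_\infty$-locality} \WL{} measures how well a curve achieves this. It is the worst ratio between the volume of the smallest axis-parallel cube around a section and the volume which that section fills.

Haverkort~\cite{inventory} studied \emph{generalized Hilbert curves}, which recursively fill the $2^d$ subcubes of a cube one at a time. For $d=3$ he proved that the least possible value of \WL{} among these curves is $189/20=9.45$. This leaves two questions. What is the optimum in higher dimensions? And how much can be gained with curves of another kind?

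We obtain the following answers. Logarithms are to base two.
\begin{itemize}
\item For every $d\geq4$, the least value of \WL{} among generalized Hilbert curves is exactly
\[ \tfrac43\,(2^d-1). \]
The lower bound allows any number of recursive rules, even infinitely many. In contrast to three dimensions, a single rule suffices to attain it (Theorems~\ref{th:hilbertupper} and~\ref{th:hilbertlower}).
\item There are curves that fill the cube, are parametrized by volume, and have
\[ \WL\leq 2^d+O(1.89^d) \]
(Theorem~\ref{th:volume}). No curve has $\WL<2^d-1$~\cite{GL}. Thus the optimum is asymptotic to $2^d$, and the best Hilbert curves miss it by a factor that tends to $\frac43$.
\item If any parametrization is allowed, the optimum over all curves that fill the cube is
\[ 2^d+d^{\,\log d+O(\log\log d)} \]
(Theorems~\ref{th:generallower} and~\ref{th:generalupper}). In particular, the bound $2^d-1$ is short of the truth by an amount that grows faster than any polynomial.
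\end{itemize}

We first give definitions and discuss earlier work. After that we describe the optimal Hilbert curve, and then the curves that improve on it. The proofs are in the appendices.

\section{Defining space-filling curves and measuring their locality}
\label{sec:definitions}

Let $Q=[0,1]^d$ and $D=2^d$. Distances and diameters are measured in the maximum norm $\|\cdot\|$. A \emph{cube-filling curve} is a continuous surjection $\gamma:[0,1]\to Q$; we call its parameter \emph{time}. The \emph{ratio} of two times $s<t$ is $\|\gamma(t)-\gamma(s)\|^d/(t-s)$, and $\WL(\gamma)$ is the supremum of all ratios. Equivalently, $\WL(\gamma)$ is the $d$-th power of the H\"older constant of $\gamma$ for the exponent $1/d$. We consider two special classes of curves:
\begin{itemize}
\item A curve is \emph{volume-parametrized} if $\gamma([s,t])$ has volume $t-s$ for all $s<t$. For these curves our definition of \WL{} agrees with that of~\cite{inventory}.
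\item The \emph{cells of level $n$} are the $D^n$ cubes of the regular grid of width $2^{-n}$ in $Q$. A curve is \emph{dyadic} if, for every $n$, it maps each interval $[(r-1)D^{-n},rD^{-n}]$ onto a different cell of level~$n$. Dyadic curves are volume-parametrized.
\end{itemize}
The generalized Hilbert curves of~\cite{inventory} are the dyadic curves that are given by a system of recursive rules. A \emph{mono-Hilbert curve} has one rule, so that within each subcube it is a scaled and possibly rotated, reflected or reversed copy of itself. A \emph{poly-Hilbert curve} has several rules. The points $\gamma(0)$ and $\gamma(1)$ are the entrance and exit \emph{gates}.

We will define curves in the usual way, by successive refinement. Suppose we have a sequence of ordered partitions of $Q$ into boxes. Each is obtained from the previous one by replacing every box with a list of smaller boxes, consecutive boxes always touch, and the largest diameter tends to zero. Give the boxes of each partition consecutive time intervals, of lengths equal to their volumes. Then there is a unique continuous curve that maps every interval onto its box, and it is volume-parametrized.

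We also use the \emph{reflected Gray code}, a path along edges through all vertices of a cube, which can start at any vertex. Every second step is along its \emph{fastest} axis. Its \emph{slowest} axis is used only once, in the middle step, and the last vertex differs from the first on the slowest axis only.

\section{Previous results on the locality of cube-filling curves}

Gotsman and Lindenbaum~\cite{GL} obtained the lower bound $2^d-1$ from the fact that a curve must visit all $2^d$ corners of $Q$. They worked with the Euclidean metric, but the argument applies to \WL{} unchanged. For an upper bound on Hilbert curves they enclosed each section in two consecutive cells; in the maximum metric this gives $4^d$. Niedermeier et al.~\cite{NRS} improved the lower bound in two and three dimensions, in the latter case to $8.25$.

Haverkort~\cite{inventory} found that the best three-dimensional mono-Hilbert curve has $\WL\approx12.4$, and that his two-rule Neptunus curve, with $\WL=9.45$, is optimal among poly-Hilbert curves. His proof counts the octants in the \emph{tail} of a cell, visited before the curve leaves the half next to the entrance, and in the corresponding \emph{head} at the exit. Our results on Hilbert curves build on this idea. The tails and heads of our curve take up one half and one quarter of a cell, the proportions that also emerge from his analysis.

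Later work includes a classification of the three-dimensional self-similar curves~\cite{howmany}, and methods by Korneev and Shchepin~\cite{KS} for evaluating \WL{} in three dimensions. Malykhin and Shchepin~\cite{MS} found better curves and lower bounds for the Euclidean metric in up to four dimensions. Bos and Haverkort~\cite{BH} constructed Hilbert curves in any dimension whose sections fill at least a quarter of their bounding boxes, and showed that this is asymptotically optimal. That result concerns the volume of the box rather than its longest side. We know of no earlier determination of the optimal \WL{} for any $d\geq4$, or of its asymptotic value.

Two further ideas below have precedents. Haverkort and Van Walderveen~\cite{HW} improved the locality of Peano's curve by using rectangles instead of squares. Balka and Keleti~\cite{BK} constructed H\"older maps onto metric spaces by ordering the points along a hierarchy of coverings; the timetables of Appendix~\ref{apx:general} are the inverses of such maps.

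\section{An optimal mono-Hilbert curve}
\label{sec:hilbert}

Let $d\geq4$. Our curve has its entrance gate at $g_0=(0,\dots,0)$ and its exit gate at $g_D=(1,1,1,0,\dots,0)$. We call $x_1=0$ its \emph{entrance facet} and $x_2=1$ its \emph{exit facet}.

\paragraph{The order of the subcubes}
Start in the subcube that contains $g_0$. Traverse the half $x_1\leq\frac12$ by a reflected Gray code with slowest axis~3. Take a step along axis~1, and traverse the other half by a reflected Gray code with slowest axis~2. This ends in the subcube that contains $g_D$.

Let $S_1,\dots,S_D$ be the subcubes in this order. Let $a_r$ be the axis of the step from $S_r$ to $S_{r+1}$, and put $a_0=1$ and $a_D=2$. The order has two key properties:
\begin{itemize}
\item[(T)] the first $D/2$ subcubes touch the entrance facet, and $a_{D/2}=1$;
\item[(H)] the last $D/4$ subcubes touch the exit facet, and $a_{3D/4}=2$.
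\end{itemize}
Since $D\geq16$, we have $1\notin\{a_1,a_2,a_3\}$ and $2\notin\{a_{D-3},a_{D-2},a_{D-1}\}$. Also $a_{r-1}\neq a_r$ for all $r$.

\paragraph{The gates between the subcubes}
Define sets of axes by $M_0=M_D=\emptyset$ and
\[
\begin{array}{lll}
M_1=\{a_1,1,k_1\} & \text{with }k_1\notin\{1,a_1,a_2\},\\
M_2=\{a_2,1\},\\
M_r=\{a_r\} & & \text{for odd }r,\ 3\leq r\leq D-3,\\
M_r=\{a_r,k_r\} & \text{with }k_r\notin\{a_{r-1},a_r,a_{r+1}\} & \text{for even }r,\ 4\leq r\leq D-4,\\
M_{D-2}=\{a_{D-2},2\},\\
M_{D-1}=\{a_{D-1},2,k_{D-1}\} & \text{with }k_{D-1}\notin\{2,a_{D-2},a_{D-1}\}.
\end{array}
\]
The axes $k_r$ exist because $d\geq4$. For $0<r<D$, let $g_r$ be the vertex of $S_r$ whose coordinates equal $\frac12$ on the axes in $M_r$ and on no others. As $a_r\in M_r$, it is also a vertex of $S_{r+1}$.

The vertices $g_{r-1}$ and $g_r$ of $S_r$ differ on the axes in the symmetric difference of $M_{r-1}$ and $M_r$. For each $r=1,\dots,D$, the list above shows that these are $a_{r-1}$, $a_r$, and exactly one other axis.

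\paragraph{The rule}
Choose a similarity from $Q$ onto $S_r$ that takes $g_0$ to $g_{r-1}$, and takes the axes 1, 2 and 3 to $a_{r-1}$, $a_r$ and that third axis. It takes $g_D$ to $g_r$. Use it to place a copy of the curve in $S_r$, without reversal.

The exit facet of the copy in $S_r$ and the entrance facet of the copy in $S_{r+1}$ are both the facet that these subcubes share. The entrance facet of the first copy and the exit facet of the last copy lie in the corresponding facets of $Q$. By induction, consecutive cells of any level share a gate and a facet, which is the exit facet of the first and the entrance facet of the second. So we have defined a mono-Hilbert curve. In the terms of~\cite{inventory} it is order-preserving, face-continuous and vertex-gated. In Appendix~\ref{apx:hilbert} we prove that it has $\WL=\frac43(2^d-1)$, and that no dyadic curve does better.

\section{Curves that are not Hilbert curves}
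\label{sec:other}

A section that fills a cube already contains a ratio of at least $2^d-1$, because of its corners. To approach $2^d$ we therefore avoid cubes at all scales but the largest. This makes the ratios at short distances exponentially smaller than $2^d$, and we spend the slack on timing the visits to the corners of $Q$.

\paragraph{Regions}
Let $m=\lfloor d/5\rfloor$. We call the axes $1,\dots,m$ \emph{ternary}, and the axis $m+k$ the \emph{partner} of the ternary axis $k$. The other $d-2m$ axes are \emph{single}. Thus $Q$ is a product of \emph{factors}: $m$ squares and $d-2m$ intervals. We divide each square into four L-shaped pieces $T_{00},T_{10},T_{01},T_{11}$, each made of three rectangles of width $\frac13$ and height $\frac14$, with the ternary axis drawn horizontally:
\[
\begin{array}{|c|c|c|}\hline
T_{01}&T_{01}&T_{11}\\\hline
T_{01}&T_{11}&T_{11}\\\hline
T_{00}&T_{10}&T_{10}\\\hline
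T_{00}&T_{00}&T_{10}\\\hline
\end{array}
\]
For a corner $u\in\{0,1\}^d$, let the \emph{region} $R_u$ be the product of the pieces $T_{u_ku_{m+k}}$, for $k\leq m$, and of the half that contains $u_k$ on each single axis $k$. The regions partition $Q$. Each has volume $2^{-d}$ and lies within distance $\frac23$ of its corner.

\paragraph{Slabs}
We visit the regions in the order of a reflected Gray code with fastest axis $d$. The \emph{slab axis} of a region is the axis of the step that leads into it; for the first region we take axis $d-1$. Fix a power of two $\tau\leq\frac1{32}$. We cut each region $R_u$ across its slab axis $i$ into \emph{slabs}, of thickness $\frac23\tau$ if $i$ is ternary and of thickness $\tau$ otherwise. We visit the slabs in order of decreasing distance to the facet $x_i=u_i$. Hence the curve reaches this facet only when it has almost completed the region. In Appendix~\ref{apx:volume} we show how to fill the slabs so that $\WL\leq2^d+O(1.89^d)$.

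\paragraph{Faces of small dimension}
Suppose a curve moves from a corner to a neighbouring corner in the least time allowed. On the way it can visit the centre of any face that contains both corners. The centre of a face that contains no two consecutive corners, however, costs extra time. Most faces of dimension somewhat below $\log d$ are of the second kind, whatever the order of the corners. With a suitable order, no face of dimension somewhat above $\log d$ is. The term $d^{\log d}$ comes from the number of faces at this threshold, as we prove in Appendix~\ref{apx:general}.

\section{Conclusions}

Table~\ref{tab:results} collects the results. Together with Haverkort's theorem, they give the optimal $L_\infty$-locality of generalized Hilbert curves for all $d\geq3$. Three dimensions turn out to be exceptional: there the formula $\frac43(2^d-1)$ would give $28/3$, slightly less than the true optimum.

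\begin{table}[h]
\centering
\def\arraystretch{1.25}
\begin{tabular}{|l|l|l|}\hline
class of curves & $d=3$~\cite{inventory,NRS} & this paper\\\hline
mono-Hilbert & 12.4 & $\frac43(2^d-1)$ for all $d\geq4$\\
poly-Hilbert & 9.45 & $\frac43(2^d-1)$ for all $d\geq4$\\
volume-parametrized & between 8.25 and 9.45 & $2^d+O(1.89^d)$\\
all cube-filling curves & between 8.25 and 9.45 & $2^d+d^{\log d+O(\log\log d)}$\\\hline
\end{tabular}
\caption{The least possible value of \WL{} in four classes of curves.}
\label{tab:results}
\end{table}

Outside the class of Hilbert curves our results are asymptotic, and they do not narrow the gap in three dimensions. For volume-parametrized curves we have the leading term, but not the second: the excess over $2^d$ lies between $d^{\log d-O(\log\log d)}$ and $O(1.89^d)$. The curves that attain the smaller order of magnitude are obtained by an extension argument that gives no control over volume.

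\appendix

\section{Proving \WL-optimality among generalized Hilbert curves}
\label{apx:hilbert}

Throughout this appendix $d\geq4$. Put $A=D/(2(D-1))$, and note that $A<1$.

\begin{lemma}\label{lem:depth}
Let $\gamma$ be the curve of Section~\ref{sec:hilbert}, and let $\frac12<y\leq1$. If $\gamma(t)$ is at distance $y$ from the entrance facet, then $t\geq Ay$. If it is at distance $y$ from the exit facet, then $1-t\geq Ay/2$.
\end{lemma}
\begin{proof}
We claim that, for each $k\geq1$, the curve stays within distance $1-2^{-k}$ of the entrance facet until time $A(1-D^{-k})$. For $k=1$ this time is $\frac12$, and the claim follows from~(T). At time $\frac12$ the curve starts a copy of itself whose entrance facet lies in the hyperplane $x_1=\frac12$. If we apply the claim for $k$ to this copy, we get the distance $\frac12+\frac12(1-2^{-k})=1-2^{-k-1}$ and the time $\frac12+A(1-D^{-k})/D=A(1-D^{-k-1})$. This proves the claim by induction.

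If $y<1$, take $k\geq1$ with $1-2^{-k}<y\leq1-2^{-k-1}$. Then $t\geq A(1-D^{-k})\geq A(1-2^{-k-1})\geq Ay$. If $y=1$, let $k$ tend to infinity. The second statement follows in the same way with time reversed, using (H) instead of (T), which halves all times.
\end{proof}

\begin{theorem}\label{th:hilbertupper}
For $d\geq4$, the mono-Hilbert curve of Section~\ref{sec:hilbert} has $\WL\leq\frac43(2^d-1)$.
\end{theorem}
\begin{proof}
Let $s<t$, and let $p$ and $q$ be the coordinates of $\gamma(s)$ and $\gamma(t)$ on an axis $i$ where they differ most. We assume $p<q$; the case $p>q$ is symmetric.

Let $c$ be a dyadic rational strictly between $p$ and $q$ whose denominator $2^n$ is as small as possible. Then $c-p$ and $q-c$ are both at most $2^{-n}$. Let $w\leq2^{-n}$ be the smallest power of two that is at least as large as both, and put $y=(c-p)/w$ and $y'=(q-c)/w$. Then $y,y'\leq1$, and at least one of them exceeds $\frac12$.

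The hyperplane $x_i=c$ belongs to the grid of width $w$. So at some time $\theta\in[s,t]$ the curve passes from a cell $C$ of width $w$ below this hyperplane to a cell $C'$ above it. The exit facet of $C$ and the entrance facet of $C'$ lie in the hyperplane. If $y'>\frac12$, then $t-\theta\geq Ay'w^d$. Indeed, this is Lemma~\ref{lem:depth} if $t$ lies in the time interval of $C'$, and otherwise $t-\theta\geq w^d$. Likewise, if $y>\frac12$, then $\theta-s\geq Ayw^d/2$.

Put $\mu=1-(y+y')/2$. If both $y$ and $y'$ exceed $\frac12$, then $0\leq\mu<\frac12$ and
\[ (1-\mu)^d\leq(1-\mu)^2\leq1-\tfrac43\mu\leq\tfrac13(y+2y'). \]
If only one of them, say with value $z$, exceeds $\frac12$, then
\[ (1-\mu)^d\leq\Bigl(\frac{2z+1}4\Bigr)^4\leq\frac z3. \]
The last inequality holds at $z=\frac12$ and at $z=1$, and hence in between by convexity. In either case $t-s\geq\frac32A(1-\mu)^dw^d$. As $q-p=2(1-\mu)w$, the ratio of $s$ and $t$ is at most $2D/(3A)=\frac43(D-1)$.
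\end{proof}

\begin{theorem}\label{th:hilbertlower}
For $d\geq4$, every dyadic curve, and hence every generalized Hilbert curve, has $\WL\geq\frac43(2^d-1)$.
\end{theorem}
\begin{proof}
Suppose a dyadic curve has $\WL=W<\frac43(D-1)$. Put $\beta=D/W$ and $\kappa=\beta(1-1/D)-\frac34$, so that $\kappa>0$.

Let $e$ be a coordinate unit vector or its negative. For a cell $C$, let $F_e(C)$ be the facet with outer normal $e$. Within the time interval of $C$, let $\alpha(C,e)$ be the fraction that passes before the curve first meets $F_e(C)$, and let $\omega(C,e)$ be the fraction that remains after it last meets $F_{-e}(C)$.

Two consecutive cells $C,C'$ of the same width $w$ form a \emph{junction}. We call $e$ a \emph{direction} of the junction if the centre of $C'$ lies exactly $w$ beyond that of $C$ in direction $e$. The cells touch, so there is at least one direction; a diagonal junction has several. For each direction $e$, the facets $F_{-e}(C)$ and $F_e(C')$ are $2w$ apart, and therefore
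\begin{equation}\label{eq:junction}
\omega(C,e)+\alpha(C',e)\geq\beta.
\end{equation}

A \emph{passage} is a cell $C$ that is neither first nor last in its level, together with a direction $e$ of the junction into $C$ and a direction $e'$ of the junction out of $C$. We must have $e\neq e'$. Otherwise three consecutive cells would span a distance $3w$, which gives $W\geq3^{d-1}\geq\frac43(D-1)$.

The \emph{surplus} of a passage is $\sigma=\alpha(C,e)+\omega(C,e')-\beta$. Let $M\leq2$ be the supremum of the surpluses of all passages at all levels, and let $M^+=\max(M,0)$. Take consecutive cells $C_1,\dots,C_n$, none of them first or last in the level. Fix a direction for each junction between them, a direction $e$ for the junction into $C_1$, and a direction $e'$ for the junction out of $C_n$. By \eqref{eq:junction}, the resulting surpluses satisfy
\begin{equation}\label{eq:run}
\sigma_1+\dots+\sigma_n\geq\alpha(C_1,e)+\omega(C_n,e')-\beta.
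\end{equation}

Now consider any passage $(C,e,e')$, and let $S_1,\dots,S_D$ be the subcubes of $C$ in order. Let $S_p$ be the first that touches $F_e(C)$, and let $S_q$ be the last that touches $F_{-e'}(C)$. The curve enters $C$ in $F_{-e}(C)$ and leaves it in $F_{e'}(C)$, so $p>1$ and $q<D$. Hence $e$ is a direction of the junction into $S_p$, and $e'$ is a direction of the junction out of $S_q$. Since $e\neq e'$, at least $D/4$ subcubes touch both $F_e(C)$ and $F_{-e'}(C)$, so $q-p+1\geq D/4$. Applying \eqref{eq:run} to $S_p,\dots,S_q$, we get
\begin{align*}
D\bigl(\alpha(C,e)+\omega(C,e')\bigr)&=(p-1)+(D-q)+\alpha(S_p,e)+\omega(S_q,e')\\
&\leq\tfrac34D+\beta+DM^+.
\end{align*}
Thus every passage has surplus at most $M^+-\kappa$, that is, $M\leq M^+-\kappa$. This forces $M^+=0$ and $M\leq-\kappa$. But then \eqref{eq:run} gives $-n\kappa\geq-\beta$ for arbitrarily large $n$, a contradiction.
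\end{proof}

\section{Proving the upper bound for volume-parametrized curves}
\label{apx:volume}

We use the regions and slabs of Section~\ref{sec:other}. The \emph{standard intervals} on a ternary axis are the three thirds of $[0,1]$ and all intervals obtained from them by repeated halving. On the other axes we start from the two halves of $[0,1]$ instead. From now on, a \emph{box} is a product of standard intervals.

Two finite unions of boxes with disjoint interiors are \emph{adjacent} if their intersection has dimension $d-1$; the same definition applies within any coordinate subspace. A \emph{chain} is an ordered partition of $Q$ into finite unions of boxes in which consecutive members are adjacent. Two adjacent boxes have exactly one \emph{junction axis}, on which their projections have disjoint interiors. On every other axis, one projection contains the other.

\begin{lemma}\label{lem:refine}
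Let $X_1,\dots,X_N$ be a chain. Write each $X_r$ as a product of sets in complementary coordinate subspaces. Cut $j_r\geq1$ of these sets into two adjacent pieces each, so that $X_r$ is cut into $2^{j_r}$ parts, each a finite union of boxes. Suppose that for every $r<N$, one of the sets $P$ that are cut satisfies $X_r=P\times Y$ and $X_{r+1}=P\times Y'$. Then the parts of each $X_r$ can be ordered so that the concatenation of these orders is a chain.
\end{lemma}
\begin{proof}
The parts of $X_r$ correspond to the vertices of the hypercube graph $\{0,1\}^{j_r}$, and neighbouring vertices give adjacent parts. In a hypercube graph, any two vertices of opposite parity are the ends of a Hamiltonian path~\cite{Havel}.

Suppose the first part of $X_r$ has been chosen, where $r<N$. Some part $Z$ of $Y$ is adjacent to $Y'$. If $P_0$ and $P_1$ are the pieces of $P$, then $P_0\times Z$ and $P_1\times Z$ are both adjacent to $X_{r+1}$. They have opposite parities, so some Hamiltonian path leads from the first part to one of them. That one is adjacent to a part of $X_{r+1}$, where we continue. In $X_N$ any Hamiltonian path from the first part will do.
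\end{proof}

\begin{lemma}\label{lem:slabs}
Let $d\geq80$, let $\tau\leq\frac1{32}$ be a power of two, and put $K=64\tau^{-1}2^d(3/4)^m$. There is a volume-parametrized curve $\gamma$ that fills each region in one time interval, such that the ratio of $s$ and $t$ is at most $K$ if $\|\gamma(t)-\gamma(s)\|\leq\frac34$, and at most $2^d/(1-3\tau)$ otherwise.
\end{lemma}
\begin{proof}
\emph{The slabs form a chain.} Consecutive slabs within a region are adjacent, since their cross-sections overlap. Let $R_v$ follow $R_u$, and let $i$ be the slab axis of $R_v$. One of the two slab axes is the single axis $d$, so they belong to different factors. Compare the last slab of $R_u$ with the first slab of $R_v$. In the factors that do not contain $i$, they overlap. In the factor that contains $i$, the first has the entire piece of $R_u$, and the second has the innermost slice of the piece of $R_v$. These are adjacent:
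\begin{itemize}
\item if $i$ is single, they meet at $x_i=\frac12$;
\item if $i$ is a partner, they meet at $x_i=\frac12$, along an outer third of the ternary axis;
\item if $i$ is ternary, the slice is attached to the piece of $R_u$ at $x_i=\frac13$ when $v_i=1$, and at $x_i=\frac23$ when $v_i=0$.
\end{itemize}

\emph{From slabs to boxes.} In each square factor, the piece of a slab is a standard rectangle or a union of two adjacent ones. An entire L-shape consists of rectangles of sizes $\frac13\times\frac12$ and $\frac13\times\frac14$. Two consecutive slabs have the same L-shape in at least $m-2$ factors. So Lemma~\ref{lem:refine} yields a chain of boxes $\mathcal C'_0$. Their sides have length $\tau$ or $\frac23\tau$ on the slab axis. On the remaining axes they have length $\frac12$ (single), $\frac13$ (ternary), or $\frac12$ or $\frac14$ (partner).

\emph{Refining the boxes.} Put $\lambda_0=\frac12$, $\lambda_1=\frac13$ and $\lambda_{n+2}=\lambda_n/2$. Let $b_k(n)$ be the greatest length of a standard interval on axis $k$ that is at most $\lambda_n$. Then $b_k(n+2)=b_k(n)/2$. We construct chains of boxes $\mathcal C'_0,\mathcal C_0,\mathcal C'_1,\mathcal C_1,\dots$, each refining the previous one. In $\mathcal C'_n$ and $\mathcal C_n$, sides on axis $k$ will have length at most $b_k(n)$, and we call them \emph{full} if equality holds. We alternate two steps.
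\begin{itemize}
\item \emph{Thinning}, from $\mathcal C'_n$ to $\mathcal C_n$. In each box, halve the full sides that lie on its junction axes with the previous and the next box. Also halve the side on one \emph{helper} axis. This is a single axis on which both this box and the next have a full side, and which is not their junction axis. (For the last box, take any full side.) At most three sides of each box are halved.
\item \emph{Shrinking}, from $\mathcal C_n$ to $\mathcal C'_{n+1}$. Halve all sides of length $\lambda_n$. These are the full sides on the non-ternary axes if $n$ is even, and on the ternary axes if $n$ is odd. The effect is to replace every side length $\ell$ on axis $k$ by $\min(\ell,b_k(n+1))$.
\end{itemize}
For a box of $\mathcal C'_n$ or $\mathcal C_n$, let $\ell_1,\dots,\ell_d$ be the side lengths of the box of $\mathcal C'_0$ that contains it. A side that is halved by thinning at stage $n$ gets length $b_k(n+2)$, so it is full again by stage $n+2$. Induction therefore gives:
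\begin{itemize}
\item[($*$)] the side on axis $k$ has length $\min(\ell_k,b_k(n))$, except for at most six sides, which have at least half that length.
\end{itemize}
In particular, a box has at most seven sides on single or ternary axes that are not full: these six, and the one on the slab axis. There are at least 16 single axes and at least 16 ternary axes. So any two consecutive boxes both have a full side on some single axis, and on some ternary axis, other than their junction axis. On such an axis their projections are equal. Hence a helper axis exists, and Lemma~\ref{lem:refine} applies to both steps. By Section~\ref{sec:definitions}, the chains define a volume-parametrized curve $\gamma$.

\emph{Diameters and volumes.} In $\mathcal C_n$, two consecutive boxes have sides of length at most $\lambda_n/2$ on their junction axis. For if they come from the same box of $\mathcal C'_n$, this axis has just been halved. If not, it is the junction axis of the two boxes they come from, and there all full sides have been halved. Since the other projections are nested, the union of two consecutive boxes of $\mathcal C_n$ has diameter at most $\lambda_n$.

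Put $V_n=\prod_kb_k(n)$. For $n\geq1$ we have $\ell_k\geq b_k(n)$ except on the slab axis, where $\ell_k\geq\tau b_k(n)$. So by ($*$), the boxes of $\mathcal C_n$ have volume at least $\tau V_n/64$. For $n=0$ we may lose another factor 2 on each partner axis, so the boxes of $\mathcal C_0$ have volume at least $\tau2^{-d}3^{-m}/64$. Furthermore,
\[
\frac{\lambda_n^d}{V_{n+1}}=
\begin{cases}2^d(3/4)^m&\text{for even }n,\\ (4/3)^d(3/2)^m&\text{for odd }n.\end{cases}
\]
The second value is at most the first, because $2^m\leq(3/2)^d$.

\emph{Distances up to $\frac34$.} If $[s,t]$ contains the time interval of a box of $\mathcal C_0$, the ratio is at most $64\tau^{-1}(3/2)^d3^m$. This is at most $K$, because $4^m\leq(4/3)^{5m}\leq(4/3)^d$. Otherwise, let $n$ be the largest number such that $[s,t]$ contains no time interval of a box of $\mathcal C_n$. Then $\gamma([s,t])$ lies in two consecutive boxes of $\mathcal C_n$, and $t-s\geq\tau V_{n+1}/64$. The ratio is at most $64\tau^{-1}\lambda_n^d/V_{n+1}\leq K$.

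\emph{Distances above $\frac34$.} Let the distance be attained on axis $i$, and let $s$ and $t$ lie in the time intervals of $R_u$ and $R_v$. Since regions lie within distance $\frac23$ of their corners, $u_i\neq v_i$. If the two regions are not consecutive, then $t-s\geq2^{-d}$ and the ratio is at most $2^d$.

If they are consecutive, $i$ is the slab axis of $R_v$. Let $y$ be the distance from $\gamma(t)$ to the facet $x_i=v_i$. Then $y\leq\frac23$, and $\gamma(t)$ is not within $\frac14$ of the opposite facet. As the distance exceeds $\frac34$, we get $y<\frac14$ and $\|\gamma(t)-\gamma(s)\|\leq1-y$. The slab that is being filled at time $t$, and all later slabs of $R_v$, lie within distance $y+\tau$ of the facet $x_i=v_i$. Every cross-section of $R_v$ has measure at most $\frac83\cdot2^{-d}$, so
\[ t-s\geq(1-3\tau-3y)\,2^{-d}\geq(1-3\tau)(1-y)^d\,2^{-d}. \]
The second inequality holds at $y=0$ and at $y=\frac14$, and hence in between by convexity. So the ratio is at most $2^d/(1-3\tau)$.
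\end{proof}

\begin{theorem}\label{th:volume}
For $d\geq145$ there is a volume-parametrized cube-filling curve with
\[ \WL\leq2^d\bigl(1+512\,(3/4)^{\lfloor d/5\rfloor}\bigr)=2^d+O(1.89^d). \]
\end{theorem}
\begin{proof}
Let $\tau$ be the power of two with $64(3/4)^m\leq\tau<128(3/4)^m$. Since $m\geq29$, we have $\tau\leq\frac1{32}$. In Lemma~\ref{lem:slabs} we now have $K\leq2^d$ and $2^d/(1-3\tau)\leq2^d(1+4\tau)$. Finally, $2(3/4)^{1/5}<1.89$.
\end{proof}

\section{Proving the second-order term for arbitrary curves}
\label{apx:general}

A \emph{timetable of length $T$} for a set $X\subseteq Q$ is a map $t:X\to[0,T]$ with $|t(x)-t(y)|\geq\|x-y\|^d$ for all $x,y\in X$.

A cube-filling curve with $\WL\leq T$ exists if and only if $Q$ has a timetable of length $T$. In one direction, choose a preimage of every point and multiply it by $T$. In the other direction we use McShane's theorem~\cite{McShane}: a real 1-Lipschitz function on a subset of a metric space has a 1-Lipschitz extension to the whole space. Apply it to each coordinate of $t^{-1}$, on $[0,T]$ with the metric $|s-s'|^{1/d}$. Then truncate the values to $[0,1]$ and rescale time.

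\begin{theorem}\label{th:generallower}
For $1\leq k\leq d$, every cube-filling curve has
\[ \WL\geq2^d-1+\frac12\binom dk\Bigl(2^{-k}-\frac kd\Bigr). \]
In particular, $\WL\geq2^d+d^{\,\log d-O(\log\log d)}$ as $d\to\infty$.
\end{theorem}
\begin{proof}
Let $t$ be a timetable of length $T$ for $Q$, and let $u_1,\dots,u_D$ be the corners in order of time. Put $\varepsilon_r=t(u_{r+1})-t(u_r)-1\geq0$ for $0<r<D$, and put $\varepsilon_0=t(u_1)$ and $\varepsilon_D=T-t(u_D)$. These numbers add up to $T-(D-1)$.

Call a $k$-dimensional face \emph{unused} if it contains no pair $u_r,u_{r+1}$. Two distinct corners lie together in at most $\binom{d-1}{k-1}$ such faces. So the number of unused faces is at least
\[ 2^{d-k}\binom dk-2^d\binom{d-1}{k-1}=2^d\binom dk\Bigl(2^{-k}-\frac kd\Bigr). \]
The centres of these faces and the corners are at mutual distances of at least $\frac12$, so their times are at least $2^{-d}$ apart. Hence at most $2^d\varepsilon_0$ of the centres come before $u_1$, and at most $2^d\varepsilon_D$ come after $u_D$.

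Consider a centre that comes between $u_r$ and $u_{r+1}$. Its face misses one of these corners, and the centre is at distance 1 from that corner. So its time is within $\varepsilon_r$ of the time of the other corner. There is room for at most $2\cdot2^d\varepsilon_r$ such centres. Altogether there are at most $2^{d+1}(T-D+1)$ unused faces, which proves the first statement.

For large $d$, take $k=\lfloor\log d-\log\log d\rfloor-1$. Then $k/d\leq2^{-k}/2$, and the last term of the bound is at least $\frac14(d/(2k))^k=d^{\,\log d-O(\log\log d)}$.
\end{proof}

From now on, let $d$ be large and let $k=\lceil\log d+3\log\log d\rceil$.

\begin{lemma}\label{lem:matching}
There is a set $M$ of pairwise disjoint edges of $Q$ such that every $k$-dimensional face contains an edge of $M$.
\end{lemma}
\begin{proof}
Select each edge independently with probability $1/(4d)$. Let $M$ consist of the selected edges that meet no other selected edge. Each edge is in $M$ with probability $\frac1{4d}(1-\frac1{4d})^{2d-2}\geq\frac1{8d}$.

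In a $k$-dimensional face $F$, fix one direction, and take the $2^{k-2}$ edges in that direction whose other coordinates have an even sum. No edge of $Q$ meets two of them, so they belong to $M$ independently. Hence the event that $F$ contains no edge of $M$ has probability at most
\[ \pi=\exp\bigl(-2^k/(32d)\bigr)\leq\exp\bigl(-(\log d)^3/32\bigr). \]
This event depends only on the edges that meet $F$. It is therefore independent of the collection of events for all faces that contain neither a corner of $F$ nor a neighbour of one. The number of remaining faces, including $F$, is at most $\Delta=2^k(d+1)\binom dk=\exp(O(\log^2d))$. The Lov\'asz local lemma~\cite{AS} states that, in this situation, all the events can be avoided if $\mathrm e\pi\Delta\leq1$. This holds for large $d$.
\end{proof}

\begin{theorem}\label{th:generalupper}
For all sufficiently large $d$ there is a cube-filling curve with
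\[ \WL\leq2^d-1+3(d+1)^k=2^d+d^{\,\log d+O(\log\log d)}. \]
\end{theorem}
\begin{proof}
Put $B=(d+1)^k$, an upper bound on the number of sets of at most $k$ axes. We will use the following observation twice. If a set of diameter at most $\delta$ is covered by $n$ sets with timetables of length $T$, then it has a timetable of length $n(T+\delta^d)$: put the timetables one after another, with pauses of length $\delta^d$. Here and below, a point that is assigned several times keeps any one of them.

\emph{Points near faces of small dimension.} For a corner $u$, consider the cells of level 2 that lie in the cell of level 1 at $u$. Let $Y_u$ be the union of those whose projections lie in $[\frac14,\frac34]$ on fewer than $k$ axes. There are at most $B$ of them. By Theorem~\ref{th:hilbertupper}, each has a timetable of length $\frac43(2^d-1)4^{-d}\leq2\cdot2^{-d}$. As $Y_u$ has diameter at most $\frac12$, it has a timetable of length $3B2^{-d}$.

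\emph{The other points.} A point $x$ that lies in no $Y_u$ has $k$ coordinates in $[\frac14,\frac34]$. Let $R_u$ be a region that contains $x$, and let $F$ be the face through $u$ that is spanned by these $k$ axes. Every corner of $F$ is within distance $\frac34$ of $x$. Assign $x$ to an edge in $F$ of the set $M$ from Lemma~\ref{lem:matching}.

Let $X_e$ be the set of points assigned to the edge $e\in M$, and let $v$ be either end of $e$. Then $X_e\cup Y_v$ lies within distance $\frac34$ of the corner $v$, so it has diameter at most $\frac34$. Moreover, $X_e$ is covered by the at most $B$ regions $R_u$ for which $u$ differs from $v$ in at most $k$ coordinates. Regions have diameter at most $\frac23$. So by Lemma~\ref{lem:slabs} with $\tau=\frac1{32}$, each has a timetable of length $2^{11}(3/4)^m$. Hence $X_e$ has a timetable of length
\[ B\bigl(2^{11}(3/4)^m+(3/4)^d\bigr), \]
which is less than $\frac13$ for large $d$.

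\emph{The timetable for $Q$.} Order the corners so that the two ends of each edge of $M$ are consecutive. Put the timetables of the sets $Y_u$ in this order, with gaps of length 1 between them. For each edge $e\in M$, put the timetable of $X_e$ in the middle third of the gap between the ends of $e$.

A point of $X_e$ and a point of $Y_v$, where $v$ is an end of $e$, are at least $\frac13\geq(3/4)^d$ apart in time, as required. Any other two points from different sets are separated by an entire gap, because the edges of $M$ are disjoint. So we have a timetable for $Q$, of length $2^d-1+3B$.
\end{proof}

\end{document}
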